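# A Pathwise Proof of the Mutual Information Formula for Multi-Receiver Poisson Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shende and Wagner's general formula for the likelihood ratio and the conditional mutual information of a Poisson channel with auxiliary random variables. We splice one receiver's output before time $t$ to the other's output after time $t$, and apply the fundamental theorem of calculus to the resulting likelihood. The proof needs no martingales, no discretization, and no positive lower bound on the rates. The same calculation yields their continuous-time Csiszár sum identity and their characterization of less noisy and more capable receivers.

## I. Introduction

In direct-detection optical communication, a transmitter modulates the intensity $X$ of a light source and a receiver records the times at which photons arrive. The Poisson channel describes these times as a Poisson process of rate $aX_t+\lambda$, with gain $a$ and dark current $\lambda$. Kabanov [1] and Davis [2] analyzed it with point-process martingales, and Wyner [3] by reduction to a discrete memoryless channel.

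Shende and Wagner [4] carried the martingale method over to two receivers. Their main theorem [4, Theorem 1] expresses likelihood ratios and conditional mutual informations, with arbitrary auxiliary variables, through conditional means of the input. The proof obtains a density abstractly from the finiteness of the mutual information. It then identifies that density using the martingale representation theorem, the exponential form of a nonnegative martingale, a Girsanov-type lemma, and the existence and uniqueness of predictable intensities. A time-reversal argument supplies the backward formulas. The later generalization in [5] identifies the density in the same way.

Without auxiliary variables, the likelihood formula is the estimator–correlator formula of Snyder [6] and Rubin [7]. Martingale treatments of it and of the associated information formula appear in [8, Ch. VI] and [9, Sec. 19.5]. Atar and Weissman [10] proved a relative-entropy version for rates bounded away from zero and noted its invariance under time reversal. Gorle and Weissman [11] recently treated finite-state inputs observed through marked Poisson processes. One can approach the theorem of [4] by conditioning on the auxiliary variable and quoting the classical formulas. That leaves the work inside the quoted results, and one must still choose the estimates measurably in the conditioning variable.

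Our goal is a proof that needs none of these results. We write down the likelihood $g_t$ of the first output before $t$ together with the second output after $t$. As $t$ crosses the observation interval, $g_t$ moves from the likelihood of the second output to that of the first. Since the rates are affine in the input, the derivative and the jumps of $\log g_t$ are functions of a single posterior mean. Adding them up gives Proposition 1.

Switching off the second receiver in that proposition gives the likelihood formula and the forward information formula. Switching off the first gives the backward formulas. Keeping both gives the Csiszár identity and the comparison of receivers. Theorems 1–3 below are Theorems 1–3 of [4] at full strength, including zero dark current and auxiliary variables in arbitrary measurable spaces. We do not revisit the coding theorems that [4] derives from them, nor the more general point processes of [5].

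Several ingredients are borrowed. The one-receiver case of the pathwise identity (14) is the formula of [6], [7], which was first obtained without martingales. Réveillac [12] used explicit mixture likelihoods and Poisson integration by parts to differentiate mutual information in $a$ and $\lambda$. Splicing two outputs is the device behind the discrete Csiszár sum identity [13] and its telescoping proof [14]. Lemma 1 is due to Mecke [15]. What appears to be new is the two-receiver identity (14), and the derivation of all three theorems from it.

## II. Preliminaries

Fix $T>0$. Logarithms are natural, $0\cdot(\pm\infty)=0$, and $0^0=1$. The law of $A$ is $P^A$. The notation $A\rightleftarrows B\rightleftarrows C$ means that $A$ and $C$ are conditionally independent given $B$.

As in [4], mutual information is that of Wyner [16]. We use two of its general properties. If $P^{A,B}\ll P^A\times P^B$, then [17, Lemma 5.2.3]

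$$I(A;B)=\mathbb E\log\frac{dP^{A,B}}{d(P^A\times P^B)}.\tag{1}$$

For any $A,B,C$, the chain rule holds [16, Lemma 3.2]:

$$I(A,B;C)=I(B;C)+I(A;C|B).\tag{2}$$

The input $X$ is a random càdlàg function from $[0,T]$ to $[0,1]$. These functions form a Polish space in the Skorohod topology, and $(t,x)\mapsto x_t$ is jointly measurable by right continuity. For a random element $A$ of any measurable space, $X$ therefore has a regular conditional distribution $\mu_A(dx)$ given $A$ [18, Theorem 6.3].

A càdlàg path has countably many jumps, so Fubini's theorem gives

$$P(X_{t-}=X_t)=1\quad\text{for almost every }t.\tag{3}$$

## III. Doubly-Stochastic Poisson Process

We identify a counting process with its finite set $N$ of arrival times, so that $\int h_t\,dN_t=\sum_{t\in N}h_t$.

**Definition 1.** Let $\rho\ge0$ be bounded and measurable on a bounded interval $K$. A random finite set $N\subset K$ is a *Poisson process with rate $\rho$* if, for every measurable $F\geq0$,

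$$\mathbb E F(N)=e^{-\int_K\rho_s\,ds}\sum_{n\ge0}\frac1{n!}\int_{K^n}F(\{s_1,\dots,s_n\})\prod_{i=1}^n\rho_{s_i}\,ds_1\cdots ds_n.\tag{4}$$

It is *doubly stochastic* if $\rho$ is random and (4) holds conditionally on $\rho$.

This is equivalent to the definition by independent Poisson increments [19, Ch. 3]. The restrictions of a Poisson process to disjoint intervals are independent Poisson processes, and a fixed time is almost surely not an arrival.

Let $Q_K$ be the law of the unit-rate process on $K$. By (4), the rate-$\rho$ process has density

$$\ell_K(\rho,N)=\Big(\prod_{s\in N\cap K}\rho_s\Big)\exp\int_K(1-\rho_s)\,ds\tag{5}$$

with respect to $Q_K$. For empty $K$ this density is $1$.

**Lemma 1 (Mecke).** If $N$ is Poisson with rate $\rho$ on $K$, and $H$ is measurable with values in $[0,\infty]$, then

$$\mathbb E\sum_{t\in N}H(t,N\setminus\{t\})=\int_K\rho_t\,\mathbb E H(t,N)\,dt.\tag{6}$$

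The short proof is in the Appendix.

## IV. Channel Model

Throughout, $(u,U)$ stands for $(y,Y)$ or $(z,Z)$. For constants $a_u,\lambda_u\ge0$ and $v\in[0,1]$, put

$$r_u(v)=a_uv+\lambda_u,\qquad \phi_u(v)=r_u(v)\log r_u(v).$$

The function $\phi_u$ is continuous, hence bounded. Given $X$, the outputs $Y$ and $Z$ are independent Poisson processes on $[0,T]$ with rates $r_y(X_t)$ and $r_z(X_t)$.

We write $U_s^t=U\cap(s,t)$. For fixed $s$ and $t$, including the endpoints would change this only on a null set. For a measurable waveform $x$ with values in $[0,1]$, let

$$p_u^{s,t}(x,U)=\ell_{(s,t)}(r_u(x),U).$$

Fix $0\le t_1<t_2\le T$, and abbreviate $p_u=p_u^{t_1,t_2}$ and $Q=Q_{(t_1,t_2)}$.

Suppose that $A\rightleftarrows X\rightleftarrows U_{t_1}^{t_2}$. Given $(A,X)$, the output $U_{t_1}^{t_2}$ has $Q$-density $p_u(X,\cdot)$. Integrating out $X$ shows that $P^{A,U_{t_1}^{t_2}}\ll P^A\times Q$. The density, evaluated at the observed outcome, is

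$$L_u^A:=\frac{dP^{A,U_{t_1}^{t_2}}}{d(P^A\times Q)}=\int p_u(x,U)\,\mu_A(dx).\tag{7}$$

When $A$ is constant we write $L_u^0$.

**Theorem 1 ([4, Theorem 1]).**

1) Suppose that $A\rightleftarrows X\rightleftarrows U_{t_1}^{t_2}$. There is a process $\Pi$, predictable for the filtration $\mathcal G_t=\sigma(A,\,U_{t_1}^{t_2}\cap[0,t])$, such that $\Pi_t=\mathbb E[X_t|A,U_{t_1}^t]$ a.s. for each $t\in[t_1,t_2]$, and

$$\log L_u^A=\int_{t_1}^{t_2}\log r_u(\Pi_t)\,dU_t+\int_{t_1}^{t_2}\big(1-r_u(\Pi_t)\big)\,dt\quad\text{a.s.}\tag{8}$$

2) Suppose that $(A,B)\rightleftarrows X\rightleftarrows U_{t_1}^{t_2}$. Then $I(A;U_{t_1}^{t_2}|B)$ is finite and equals each of

$$\int_{t_1}^{t_2}\Big(\mathbb E\phi_u(\mathbb E[X_t|U_{t_1}^t,A,B])-\mathbb E\phi_u(\mathbb E[X_t|U_{t_1}^t,B])\Big)dt,\tag{9}$$

$$\int_{t_1}^{t_2}\Big(\mathbb E\phi_u(\mathbb E[X_{t-}|U_t^{t_2},A,B])-\mathbb E\phi_u(\mathbb E[X_{t-}|U_t^{t_2},B])\Big)dt,\tag{10}$$

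$$\int_{t_1}^{t_2}\Big(\mathbb E\phi_u(\mathbb E[X_t|U_t^{t_2},A,B])-\mathbb E\phi_u(\mathbb E[X_t|U_t^{t_2},B])\Big)dt.\tag{11}$$

We deduce the theorem from a calculation with the spliced observation $(Y_{t_1}^t,Z_t^{t_2})$. For $t\in[t_1,t_2]$, define

$$\begin{gathered}
w_t(x)=p_y^{t_1,t}(x,Y)\,p_z^{t,t_2}(x,Z),\\
g_t=\int w_t(x)\,\mu_A(dx),\qquad
\Pi_t=\frac1{g_t}\int x_t\,w_t(x)\,\mu_A(dx),
\end{gathered}\tag{12}$$

with $\Pi_t=0$ if $g_t=0$. These are jointly measurable in time and outcome, and $0\le\Pi_t\le1$.

**Proposition 1.** Suppose that $A\rightleftarrows X\rightleftarrows(Y_{t_1}^{t_2},Z_{t_1}^{t_2})$.

1) For each $t\in[t_1,t_2]$,

$$\Pi_t=\mathbb E[X_t|A,Y_{t_1}^t,Z_t^{t_2}]\quad\text{a.s.}\tag{13}$$

2) Almost surely, the four quantities below are positive and

$$\frac{L_y^A}{L_z^A}=\frac{p_y(\Pi,Y)}{p_z(\Pi,Z)}.\tag{14}$$

3) For each receiver, $\log p_u(\Pi,U)$ is integrable and

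$$\mathbb E\log p_u(\Pi,U)=\int_{t_1}^{t_2}\mathbb E\big[\phi_u(\Pi_t)+1-r_u(X_t)\big]\,dt.\tag{15}$$

*Proof.* 1) Given $A$, the input has law $\mu_A$. Given $A$ and $X=x$, the spliced observation has likelihood $w_t(x)$ with respect to $Q_{(t_1,t)}\times Q_{(t,t_2)}$. Thus (13) is Bayes' rule.

2) We first bound $g$ away from zero. The variable

$$G=\int p_y(x,Y)\,p_z(x,Z)\,\mu_A(dx)$$

is the density of $(A,Y_{t_1}^{t_2},Z_{t_1}^{t_2})$ with respect to $P^A\times Q\times Q$, evaluated at the outcome. Hence $G>0$ a.s. Fix an outcome for which $G>0$ and neither $t_1$ nor $t_2$ is an arrival.

Let $c\ge1$ bound both rates, and put $C=c^{|Y|+|Z|}e^T$. By (5), we have $w_t(x)\le C$ and $p_y(x,Y)p_z(x,Z)\le Cw_t(x)$. Therefore $G/C\le g_t\le C$ for all $t$.

Because $r_u$ is affine,

$$\int r_u(x_t)\,w_t(x)\,\mu_A(dx)=r_u(\Pi_t)\,g_t.\tag{16}$$

On an interval $[s,s']$ with no arrival of $Y$ or $Z$, only the exponential factors of $w_t$ vary, so

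$$w_{s'}(x)-w_s(x)=\int_s^{s'}\big(r_z(x_t)-r_y(x_t)\big)\,w_t(x)\,dt.$$

Integrate against $\mu_A$, using Fubini's theorem and (16). It follows that $g$, and hence $\log g$, is Lipschitz between arrivals, with

$$\frac{d}{dt}\log g_t=r_z(\Pi_t)-r_y(\Pi_t)\quad\text{for almost every }t.\tag{17}$$

At an arrival time $t$, the one-sided limits of $w$ are

$$w_{t+}(x)=r_y(x_t)^{\mathbf 1\{t\in Y\}}w_t(x),\qquad w_{t-}(x)=r_z(x_t)^{\mathbf 1\{t\in Z\}}w_t(x).$$

Bounded convergence and (16) give

$$g_{t+}=r_y(\Pi_t)^{\mathbf 1\{t\in Y\}}g_t,\qquad g_{t-}=r_z(\Pi_t)^{\mathbf 1\{t\in Z\}}g_t.\tag{18}$$

The lower bound on $g$ makes both multipliers positive. Adding the finitely many jumps of $\log g$ to the integral of (17), we get

$$\log\frac{g_{t_2}}{g_{t_1}}=\sum_{t\in Y_{t_1}^{t_2}}\log r_y(\Pi_t)-\sum_{t\in Z_{t_1}^{t_2}}\log r_z(\Pi_t)+\int_{t_1}^{t_2}\big(r_z(\Pi_t)-r_y(\Pi_t)\big)\,dt.$$

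Since $g_{t_2}=L_y^A$ and $g_{t_1}=L_z^A$, this is (14).

3) For measurable $h:[0,1]\to[0,\infty]$,

$$\mathbb E\sum_{t\in U_{t_1}^{t_2}}h(\Pi_t)\overset{(a)}=\int_{t_1}^{t_2}\mathbb E[r_u(X_t)h(\Pi_t)]\,dt\overset{(b)}=\int_{t_1}^{t_2}\mathbb E[r_u(\Pi_t)h(\Pi_t)]\,dt.$$

Step (a) is Lemma 1, applied conditionally on $A$, $X$, and the other output on $(t_1,t_2)$. It applies because, by (12), deleting an arrival at $t$ does not change $\Pi_t$. Step (b) conditions on $(A,Y_{t_1}^t,Z_t^{t_2})$ and uses (13).

Take $h$ to be the positive part, and then the negative part, of $\log r_u$. In both cases $r_uh\le|\phi_u|$, including where $r_u$ vanishes. Both expectations are therefore finite. Subtracting them, and using $\mathbb E r_u(\Pi_t)=\mathbb E r_u(X_t)$ for the exponential factor in (5), gives (15). ∎

*Proof of Theorem 1.* Call a receiver *silent* if its gain and dark current are both zero. Its output is empty, and its likelihood is $e^{t_2-t_1}$ for every waveform, so it cancels from (14). If we pair $U$ with a silent receiver, the hypothesis of Proposition 1 is just $A\rightleftarrows X\rightleftarrows U_{t_1}^{t_2}$.

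Take $U$ as the first receiver and let the second be silent. Then (13) reads $\Pi_t=\mathbb E[X_t|A,U_{t_1}^t]$, and (14) reads $L_u^A=p_u(\Pi,U)$, which is (8).

Set $\Pi_t=0$ outside $[t_1,t_2]$. By (12), $\Pi_t$ is a measurable function of $t$ and $(A,\,U_{t_1}^{t_2}\cap[0,t))$. The latter is an adapted left-continuous step process, so $\Pi$ is predictable. This establishes part 1).

For part 2), apply (15) to this pairing, and then to the opposite one, in which the first receiver is silent and the second is $U$. With $\kappa_u=\int_{t_1}^{t_2}\mathbb E[1-r_u(X_t)]\,dt$, we find that $\log L_u^A$ is integrable and

$$\begin{aligned}
\mathbb E\log L_u^A-\kappa_u&=\int_{t_1}^{t_2}\mathbb E\phi_u(\mathbb E[X_t|A,U_{t_1}^t])\,dt\\
&=\int_{t_1}^{t_2}\mathbb E\phi_u(\mathbb E[X_t|A,U_t^{t_2}])\,dt.
\end{aligned}\tag{19}$$

Since $L_u^0>0$ a.s., (7) shows that the law of $(A,U_{t_1}^{t_2})$ has density $L_u^A/L_u^0$ with respect to the product of its marginals. By (1),

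$$I(A;U_{t_1}^{t_2})=\mathbb E\log L_u^A-\mathbb E\log L_u^0<\infty.\tag{20}$$

Apply (20) to $(A,B)$ and to $B$. Then (2) gives

$$I(A;U_{t_1}^{t_2}|B)=\mathbb E\log L_u^{(A,B)}-\mathbb E\log L_u^B.$$

The two lines of (19) now yield (9) and (11). By (3), the integrals (10) and (11) are equal. ∎

This completes the proof of the main theorem. For its two companions we need one consequence of it.

**Lemma 2.** If $t<T$ and $(A,B)\rightleftarrows X\rightleftarrows U_t^T$, then

$$\lim_{\epsilon\downarrow0}\frac1\epsilon I(A;U_t^{t+\epsilon}|B)=\mathbb E\phi_u(\mathbb E[X_t|A,B])-\mathbb E\phi_u(\mathbb E[X_t|B]).$$

If $t>0$ and $(A,B)\rightleftarrows X\rightleftarrows U_0^t$, the same holds with $U_{t-\epsilon}^t$ and $X_{t-}$ in place of $U_t^{t+\epsilon}$ and $X_t$. In both cases the quotient is at most $2\max|\phi_u|$.

The proof is in the Appendix.

**Theorem 2 ([4, Theorem 2]).** Let $M\rightleftarrows X\rightleftarrows(Y,Z)$, and put $\Phi=\phi_y-\phi_z$. Then

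$$\begin{aligned}
&\int_0^T\Big(\mathbb E\phi_y(\mathbb E[X_t|Y_0^t,M])-\mathbb E\phi_z(\mathbb E[X_t|Z_t^T,M])\Big)dt\\
&\qquad=\int_0^T\mathbb E\Phi(\mathbb E[X_t|Y_0^t,Z_t^T,M])\,dt.
\end{aligned}\tag{21}$$

Moreover, with intervals truncated to $[0,T]$,

$$\lim_{\epsilon\downarrow0}\int_0^T\frac1\epsilon I(Z_{t-\epsilon}^t;Y_0^t|Z_t^T,M)\,dt=\lim_{\epsilon\downarrow0}\int_0^T\frac1\epsilon I(Y_t^{t+\epsilon};Z_t^T|Y_0^t,M)\,dt.\tag{22}$$

*Proof.* Take $(t_1,t_2)=(0,T)$. Proposition 1, with both receivers present, gives

$$\mathbb E\log L_y^M-\mathbb E\log L_z^M-\kappa_y+\kappa_z=\int_0^T\mathbb E\Phi(\mathbb E[X_t|Y_0^t,Z_t^T,M])\,dt.\tag{23}$$

By (19), the left side of (23) is the left side of (21). This proves (21).

Given $X$, the variables $M,Y_0^t,Y_t^T,Z_0^t,Z_t^T$ are independent, so Lemma 2 applies to both integrands in (22). These integrands are measurable: by (2), they are difference quotients of $(s,t)\mapsto I(Y_0^s;Z_t^T|M)$, which is Lipschitz by (9) and (11). By bounded convergence and (3), the two limits exist and equal, respectively,

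$$\int_0^T\Big(\mathbb E\phi_z(\mathbb E[X_t|Y_0^t,Z_t^T,M])-\mathbb E\phi_z(\mathbb E[X_t|Z_t^T,M])\Big)dt$$

and

$$\int_0^T\Big(\mathbb E\phi_y(\mathbb E[X_t|Y_0^t,Z_t^T,M])-\mathbb E\phi_y(\mathbb E[X_t|Y_0^t,M])\Big)dt.$$

Their equality is a rearrangement of (21). ∎

## V. Comparison of Two Receivers

**Definition 2.** Receiver $Y$ is *less noisy* than receiver $Z$ if $I(M;Y)\ge I(M;Z)$ for every law of $(M,X)$, where $M\rightleftarrows X\rightleftarrows(Y,Z)$. It is *more capable* if $I(X;Y)\ge I(X;Z)$ for every law of $X$.

**Theorem 3 ([4, Theorem 3]).** The following are equivalent.

- (I) $\Phi$ is convex on $[0,1]$.
- (II) $Y$ is less noisy than $Z$.
- (III) $Y$ is more capable than $Z$.
- (IV) Either $a_y\ge a_z$ and $a_y^2\lambda_z\ge a_z^2\lambda_y$, or $0<a_y<a_z$ and $a_y^2(a_z+\lambda_z)\ge a_z^2(a_y+\lambda_y)$.

*Proof.* Subtract from (23) its instance with constant $M$. By (20),

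$$I(M;Y)-I(M;Z)=\int_0^T\Big(\mathbb E\Phi(\mathbb E[X_t|Y_0^t,Z_t^T,M])-\mathbb E\Phi(\mathbb E[X_t|Y_0^t,Z_t^T])\Big)dt.$$

Under (I), the conditional Jensen inequality makes the integrand nonnegative, which gives (II). Taking $M=X$ shows that (II) implies (III).

Assume (III). Let $\xi$ be any $[0,1]$-valued random variable, and send $X_t=\xi\mathbf 1\{t<\epsilon\}$. The output after time $\epsilon$ is independent of $(\xi,U_0^\epsilon)$, so $I(X;U)=I(\xi;U_0^\epsilon)$. The pair $(\xi,U_0^\epsilon)$ has the same law as under the constant input $\xi$. Lemma 2, applied to that constant input, gives

$$\lim_{\epsilon\downarrow0}\frac1\epsilon I(X;U)=\mathbb E\phi_u(\xi)-\phi_u(\mathbb E\xi).$$

Hence $\mathbb E\Phi(\xi)\ge\Phi(\mathbb E\xi)$ for every $\xi$, which is (I).

It remains to compare (I) and (IV). Both hold if $a_z=0$, and both fail if $a_y=0<a_z$. If both gains are positive, then for $0<v<1$,

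$$\Phi''(v)=\frac{a_y^2r_z(v)-a_z^2r_y(v)}{r_y(v)r_z(v)}.$$

The numerator is affine with slope $a_ya_z(a_y-a_z)$. Its minimum over $[0,1]$ is at $0$ if $a_y\ge a_z$, and at $1$ otherwise. Condition (IV) says exactly that this minimum is nonnegative. ∎

## Appendix: Proofs of Lemmas

*Proof of Lemma 1.* Apply (4) to $F(N)=\sum_{t\in N}H(t,N\setminus\{t\})$. By symmetry, the $n$ summands in the $n$th term have the same integral. The left side of (6) therefore equals

$$\int_K\rho_t\left[e^{-\int_K\rho_s\,ds}\sum_{n\ge1}\frac{n}{n!}\int_{K^{n-1}}H(t,\{s_1,\dots,s_{n-1}\})\prod_{i=1}^{n-1}\rho_{s_i}\,ds_1\cdots ds_{n-1}\right]dt.$$

By (4), the bracket is $\mathbb EH(t,N)$. ∎

*Proof of Lemma 2.* By (9), the first quotient is the average over $s\in(t,t+\epsilon)$ of

$$\mathbb E\phi_u(\mathbb E[X_s|U_t^s,A,B])-\mathbb E\phi_u(\mathbb E[X_s|U_t^s,B]).$$

This gives the bound. For $D=(A,B)$ or $D=B$, Bayes' rule provides the version

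$$\mathbb E[X_s|U_t^s,D]=\frac{\int x_s\,p_u^{t,s}(x,U)\,\mu_D(dx)}{\int p_u^{t,s}(x,U)\,\mu_D(dx)}.$$

As $s\downarrow t$, the interval $(t,s)$ eventually contains no arrival. Thus $p_u^{t,s}(x,U)\to1$ uniformly in $x$, while $x_s\to x_t$. The ratio therefore tends to $\int x_t\,\mu_D(dx)=\mathbb E[X_t|D]$. Since $\phi_u$ is bounded and continuous, bounded convergence gives the first limit.

For the second quotient, use (11), the likelihood $p_u^{s,t}$, and the convergence $x_s\to x_{t-}$ as $s\uparrow t$. ∎
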